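# Selective inference for the graph fused lasso with the power of a z-test

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inference on the difference in means between two connected components estimated by the graph fused lasso. Existing selective tests condition on the part of the data orthogonal to the contrast, and some also condition on the signs of the estimated jumps. We show that on clustered networks either choice can leave every valid test with trivial power.

We then construct a p-value that conditions on neither. It uses no randomization, is computable in polynomial time, and controls the selective Type I error in finite samples for every graph and every signal. Under an observable separation condition, its confidence interval is asymptotically as short as the unadjusted z-interval, even when the number of estimated jumps is nearly linear in the number $n$ of vertices. On clustered networks, the new test can match the z-test against differences of order $n^{-1/2}$ in settings where tests of the existing kinds cannot detect a difference of order $n^{-c}$ for any $c>0$.

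## 1 Introduction

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and maximum degree $d\ge1$. We observe
$$Y=\beta+\epsilon,\qquad \epsilon\sim\mathcal N(0,I_n),$$
where $\beta\in\mathbb R^n$ is arbitrary and the known noise variance has been scaled to one. For a fixed $\lambda>0$, the graph fused lasso estimate is
$$\hat\beta=\operatorname*{argmin}_{b\in\mathbb R^n}\Big\{\tfrac12\|Y-b\|^2+\lambda\sum_{ij\in E}|b_i-b_j|\Big\}.$$
The maximal connected sets on which $\hat\beta$ is constant form a partition $\mathcal P$ of $V$. We call them *regions*.

An analyst chooses two regions $C_1,C_2$, by any rule that depends only on $\mathcal P$, and asks about
$$\theta=\nu^\top\beta,\qquad \nu=1_{C_1}/|C_1|-1_{C_2}/|C_2|.$$
Because the data chose $\theta$, we require error control conditional on that choice (Fithian et al., 2014).

Hyun et al. (2018) gave a test with this guarantee. Le Duy and Takeuchi (2021) and Chen, Jewell and Witten (2021) gained power by conditioning on progressively less. It is natural to ask how far this can go. Can a selective test be as powerful as the z-test that we would use had the regions been fixed in advance?

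We show that it can, even where the existing approaches have no power.

1. We give an explicit p-value that is valid conditional on $\mathcal P$ for every $G$, $\beta$, $\lambda$ and $n$ (Theorem 1).
2. Suppose that $N$ edges run between regions and that the fit satisfies a separation condition at a polylogarithmic scale. For polylogarithmic $d$ and $\lambda$, our confidence interval is at most $1+\mathrm{polylog}(n)\{(N+1)/n\}^{1/4}$ times as long as the z-interval (Theorem 2).
3. On networks with expanding communities and a piecewise constant signal, we verify this condition. We also show that, over a wide range of $\lambda$, every procedure that conditions on the orthogonal residual or on the signs loses a power of $n$ (Theorem 3).

The closest work is Ota (2026), which treats the lasso with an i.i.d. Gaussian design in proportional dimensions. There, exact or sign-conditional intervals must be of order $\sqrt n$ times longer than unadjusted ones. Conservative intervals that condition on the active set without signs achieve expected length $O(\log n)$ when $p/n\to\kappa<1$. The insight that giving up both signs and exactness can gain a power of $n$ is therefore due to that paper. Our results concern deterministic graphs, where the selection constraints form an arbitrary partial order. They also establish a further phenomenon: once $N$ is smaller than $n$ by a polylogarithmic factor, the length ratio can tend to *one*.

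Section 2 describes the selection event and earlier work. Section 3 presents the p-value and its properties, and Section 4 compares it with existing approaches. Section 5 discusses limitations. All proofs are in the Appendix.

For $A\subseteq V$, we write $\epsilon(A)=\sum_{i\in A}\epsilon_i$, and $\partial A$ for the set of edges leaving $A$. The indicator vector of vertex $i$ is $1_i$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$, and $\bar\Phi(z_\alpha)=\alpha$. The symbol $\lesssim$ hides an absolute constant.

## 2 Background on the graph fused lasso

### 2.1 The selection event

The fit is characterized by
$$Y_i-\hat\beta_i=\lambda\sum_{j:\,ij\in E}u_{ij},\qquad u_{ij}=-u_{ji}\in[-1,1],\qquad u_{ij}=1\ \text{ if }\hat\beta_i>\hat\beta_j \tag{1}$$
(Tibshirani and Taylor, 2011).

Fix a partition $\mathcal P=\{C_1,\dots,C_L\}$ into connected sets. Let $m_k=|C_k|$, let $n_{kl}$ be the number of edges between $C_k$ and $C_l$, and let $N=\sum_{k<l}n_{kl}$. Let $\mathcal L$ be the space of vectors $x$ that take a constant value $x_k$ on each $C_k$. Let $\mathcal L^\circ\subseteq\mathcal L$ consist of those for which adjacent regions have different values.

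With $D$ the oriented incidence matrix, put $s(x)=\operatorname{sign}(Dx)$ and
$$\mathcal K=\{\lambda D^\top u:\ \|u\|_\infty\le1,\ u=0\text{ on edges between regions}\}.$$
This is a convex body in $\mathcal L^\perp$.

**Proposition 1.** *The map*
$$(x,r)\mapsto y=x+r+\lambda D^\top s(x)$$
*is a measure-preserving bijection from $\mathcal L^\circ\times\mathcal K$ onto the set of data vectors that yield $\mathcal P$, and $x=\hat\beta(y)$.*

*Given $\mathcal P$ and the signs $s$, the vectors $x$ and $r$ are independent. The density of $x$ is proportional to $\exp\{-\sum_km_k(x_k-a_k)^2/2\}$ on the convex cone $\{s(x)=s\}$, for constants $a_k$ that satisfy $\epsilon(C_k)=m_k(x_k-a_k)$.*

From now on, $x$ and $r$ denote these coordinates of $Y$.

### 2.2 Existing work on selective inference

We distinguish two kinds of confidence set.

- A set is *residual-conditional* if, for every $\beta$, it covers $\theta$ with probability at least $1-\alpha$ given the selected pair and the projection of $Y$ orthogonal to $\nu$.
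- A set is *sign-conditional* if the same holds given $\mathcal P$ and $s$.

The method of Le Duy and Takeuchi (2021) is residual-conditional. Hyun et al. (2018) and Chen et al. (2021) stop a path algorithm after a fixed number of steps. At fixed $\lambda$, the analogue of the latter proposal is residual-conditional, and that of the former is of both kinds. All three build on Lee et al. (2016).

Truncated Gaussian intervals can have infinite expected length (Kivaranovic and Leeb, 2021). Randomizing the selection shortens them, but changes what is selected (Tian and Taylor, 2018; Kivaranovic and Leeb, 2024). For changepoints, Carrington and Fearnhead (2023) condition on less of the residual by testing the stronger hypothesis that the mean is constant in a window. Neufeld et al. (2026) survey the area. We keep both the original selection and the original parameter.

## 3 Proposed approach

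### 3.1 Why drop both the residual and the signs?

Consider a vertex $j$ whose neighbours all lie in $C_1$. It is excluded from $C_1$ when $|Y_j-x_1|>\lambda\deg(j)$. If there are many such vertices, some will barely meet this inequality. With the residual fixed, a tiny change in $\nu^\top Y$ then changes $C_1$, so almost no information about $\theta$ is left.

If the residual is allowed to vary, these vertices act mainly as a bias in $\nu^\top Y$. That bias is a sum of densities at the selection boundary, as in Stein's formula for discontinuous estimators (Tibshirani, 2015). We can estimate it provided that the densities are smooth.

Given the signs, the densities need not be smooth: a single extreme $\beta_j$ can press $Y_j$ against the boundary without being detected. Without the signs, such a vertex would tend to appear on the other side of $C_1$. This lets us certify smoothness from the data. As in Berger and Boos (1994), we add the small probability that the certificate fails to the p-value.

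### 3.2 A bias-corrected p-value

Set $\ell=\lceil\log(20n^3)\rceil$ and $\mathcal D=\{1,2^{-1},\dots,2^{1-n}\}$.

**Step 1: bound the noise in each region.** For $i\in C_k$, define
$$v_i=1_i-1_{C_k}/m_k,\qquad w_i=\max\{w\in[0,1]:r\pm wv_i\in\mathcal K\}.$$
Almost surely $w_i>0$. Let
$$A_k=9\ell+\sum_{ij\in\partial C_k}\big\{576d\lambda^2+16\lambda\ell(w_i^{-1}+w_j^{-1})\big\},$$
and let $U$ solve the linear system
$$U_k=A_k+\frac1{4d}\sum_{l\ne k}n_{kl}\Big(\frac{U_k}{m_k}+\frac{U_l}{m_l}\Big).\tag{2}$$
Note that $U$ depends only on $\mathcal P$ and $r$.

**Proposition 2.** *System (2) has a unique solution. It is nonnegative and satisfies $\sum_kU_k\le2\sum_kA_k$. Given $\mathcal P$, with probability at least $1-6ne^{-\ell}$,*
$$\epsilon(C_k)^2\le m_kU_k\quad\text{for all }k.\tag{3}$$

**Step 2: estimate the bias.** For $H\in\mathcal D$, let $\mathcal R$ be the set of regions other than $C_1$ that can be reached from $C_1$ by steps between adjacent regions, all satisfying $|x_k-x_1|<H$. Call $H$ *admissible* if $C_2\notin\mathcal R$.

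A *cluster* $S$ is a maximal connected family of regions in $\mathcal R$ that all lie above $x_1$ (put $\tau_S=1$) or all lie below it (put $\tau_S=-1$). Let $m_S$ and $U_S$ be the sums of $m_k$ and $U_k$ over $S$. Define the gap and the bandwidth
$$g_S=\min_{k\in S}|x_k-x_1|,\qquad h_S=\frac1{16\,(m_S/H+\sqrt{m_SU_S})}.$$

We use a one-sided version of the standard Legendre kernel (Tsybakov, 2009):
$$\kappa(g)=1_{[0,1]}(g)\sum_{j=0}^{\ell-1}(2j+1)P_j(1-2g),$$
where $P_j$ is the $j$th Legendre polynomial. It satisfies $|\kappa|\le\ell^2$, and $\int_0^1\kappa f=f(0)$ for every polynomial $f$ of degree less than $\ell$. Put
$$F=\sum_S\frac{\tau_S}{h_S}\,\kappa\Big(\frac{g_S}{h_S}\Big),\qquad W=H^{-2}+\sum_S\max(g_S,h_S)^{-2}.$$

Given $\mathcal P$ and $s$, the density of $(x_1,x_2)$ is a Gaussian density multiplied by the unknown function
$$Z(x_1,x_2)=\int1\{s(x)=s\}\prod_{k\ge3}e^{-m_k(x_k-a_k)^2/2}\,dx_k .$$
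The statistic $-F$ estimates the slope of $\log Z$, in the following one-sided sense.

**Proposition 3.** *Fix $H\in\mathcal D$ and $\delta\in\mathbb R$. Given $\mathcal P$, the probability that (3) holds, $H$ is admissible, $\ell^4\delta^2W\le1$, and*
$$\log Z(x_1+\delta,x_2)-\log Z(x_1,x_2)<-\delta F-\ell$$
*is at most $e^{5/4-\ell}$.*

**Step 3: form the p-value.** Among the pairs $(H,\delta)\in\mathcal D^2$ with $H$ admissible and $\ell^4\delta^2W\le1$, take one with the largest $\delta$. Call this value $\delta_1$, and call the corresponding statistic $F_1$. Exchange the roles of the two regions to obtain $\delta_2$ and $F_2$. Define
$$\hat\theta=\nu^\top Y+\frac{F_1}{m_1}-\frac{F_2}{m_2},\qquad \rho=\frac{\ell}{\|\nu\|}\Big(\frac1{m_1\delta_1}+\frac1{m_2\delta_2}\Big),\qquad\Psi(z)=\frac{\bar\Phi(z)}{\bar\Phi(z-\ell/\rho)}.$$
The function $\Psi$ decreases continuously from one to zero. Our p-value for $H_0:\theta=\theta_0$ is
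$$p(\theta_0)=\min\Big\{1,\ \frac1n+2\,\Psi\Big(\frac{|\hat\theta-\theta_0|}{\|\nu\|}-\rho\Big)\Big\}.$$
If no pair $(H,\delta)$ qualifies for one of the regions, set $p=1$ and $\rho=\infty$.

Given the fit, the computation requires $n$ linear programs, one linear system and $O(n)$ graph searches.

### 3.3 Properties of the p-value

**Theorem 1.** *The following hold for every $G$, $\beta$ and $\lambda$.*

*(a) For all $\alpha\in(0,1)$, $\ \mathbb P\{p(\theta)\le\alpha\mid\mathcal P\}\le\alpha$.*

*(b) For $n\ge2/\alpha$, the confidence set $\{\theta_0:p(\theta_0)>\alpha\}$ is an interval of length at most*
$$2\|\nu\|\{z_{\alpha/2}+C_\alpha(\rho+1/n)\},$$
*where $C_\alpha$ depends only on $\alpha$.*

*(c) Along any sequence of problems with $n\to\infty$ and $\rho\to0$ in probability, $(\hat\theta-\theta)/\|\nu\|$ converges in distribution to $\mathcal N(0,1)$.*

Averaging (a) over partitions gives validity conditional on the selected pair alone. By (b), the observable quantity $\rho$ measures the cost of selection in standard errors. We now bound it.

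For $1\le M<\sqrt n$, call the fit *$M$-separated* if both of the following hold.

- Every region has at most $M$ or at least $n/M$ vertices, and $C_1,C_2$ are of the second kind.
- For $c=1,2$, every connected set of vertices that lies outside $C_c$, is adjacent to $C_c$, and satisfies $|\hat\beta_i-x_c|<1/M$ throughout has at most $M$ vertices.

This allows any number of small regions, with values arbitrarily close to $x_1$ and $x_2$.

**Theorem 2.** *Let $G$ and $\beta$ be arbitrary, let $\lambda\le n$, and fix $M$. Outside an event of probability $\lesssim1/\log n$, $M$-separation implies*
$$\rho\lesssim(\log n)^{9/2}\{d(1+\lambda)\}^{1/2}M^{5/2}\Big(\frac{N+1}n\Big)^{1/4}.$$

When $d$, $\lambda$ and $M$ are polylogarithmic, the interval is thus within a polylogarithmic factor of the z-interval for every $N$. The factor tends to one once $N/n$ is below a suitable negative power of $\log n$.

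Separation is not needed for a polylogarithmic factor when the true boundaries are short. For connected $G$, define
$$\Lambda=\max_{\emptyset\ne A\subsetneq V}\frac{|\epsilon(A)-|A|\epsilon(V)/n|}{|\partial A|},\qquad B=\max_t|\partial\{i:\beta_i>t\}|.$$

**Proposition 4.** *Outside an event of probability $\lesssim1/\log n$, the inequality $\lambda\ge2\Lambda$ implies*
$$\rho\lesssim(\log n)^{9/2}\,\frac{\sqrt n+\Lambda B}{\sqrt{\min(m_1,m_2)}}.$$

On a chain $\Lambda=O_P(\sqrt n)$, and on a square grid $\Lambda=O_P(\log n)$ (Hütter and Rigollet, 2016). For regions of size proportional to $n$, Proposition 4 therefore gives a polylogarithmic factor on chains with boundedly many changepoints, and on images with $B=O(\sqrt n)$.

## 4 Power comparison on clustered networks

Fix integers $J\ge2$ and $d_0$, and a constant $c_0\in(0,1)$. Let $V$ consist of communities $V_1,\dots,V_J$ of equal size, with the following properties.

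- Each $V_a$ induces a $d_0$-regular graph in which every set $A$ with $|A|\le|V_a|/2$ has at least $5|A|$ edges to $V_a\setminus A$. Almost all regular graphs of large enough constant degree qualify (Bollobás, 1988).
- The edges between communities form a matching of size $b\le n^{1-c_0}$.
- The signal equals $\mu_a$ on $V_a$. Two communities whose means differ by less than one are at graph distance at least $c_0\log n$.

For $c=1,2$, select the region $C_c$ that contains more than half of $V_c$. These regions exist and are distinct with probability tending to one.

**Theorem 3.** *There is a constant $\lambda_0=\lambda_0(J,d_0,c_0)$ such that the following hold as $n\to\infty$.*

*(a) If $\lambda_0\le\lambda\le\log n$, our interval has length $O_P(n^{-1/2}\log^8n)$. If also $\lambda\ge9\sqrt{\log\log n}$, then $\rho\to0$ in probability.*

*(b) Let $\lambda_0\le\lambda\le\sqrt{\log n}/d_0$ and $\pi_n=\bar\Phi(\lambda d_0+1)$. Let $\Delta$ be any function of the selected pair with $\sup|\Delta|=o(\pi_n)$. Then every residual-conditional confidence set, and every sign-conditional confidence set, contains $\theta+\Delta$ with probability at least $1-\alpha-o(1)$.*

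For fixed $\lambda$, $\pi_n$ is constant. Tests of either existing kind then have trivial power against every vanishing difference, whereas ours detects differences of order $n^{-1/2}$ up to logarithms.

For a sharper example, take $J=3$ and join each of $V_1,V_2$ to $V_3$ by one edge, at distant vertices of $V_3$. Let $\mu_2=0$, $\mu_3=2$ and $\lambda=9\sqrt{\log\log n}$. The proof shows that $\theta=\mu_1+O_P(n^{-1}\log n)$ and $\|\nu\|^2=\{6+o_P(1)\}/n$.

If $\mu_1=\gamma\sqrt{6/n}$, the power of our test of $\theta=0$ tends to
$$\bar\Phi(z_{\alpha/2}-\gamma)+\bar\Phi(z_{\alpha/2}+\gamma).$$
This is the power of the z-test that knows the communities. Every residual-conditional or sign-conditional test has power at most $\alpha+o(1)$, even when $\mu_1=n^{-c}$ for an arbitrarily small $c>0$.

## 5 Discussion

On the networks of Section 4, conditioning on the selected regions can be asymptotically free. The loss of power comes from the additional conditioning that makes the usual pivot tractable.

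Our results have three limitations. First, $\lambda$ is fixed and the variance is known; we do not treat stopping after a fixed number of path steps. Second, the constants and logarithmic powers are conservative, and we make no claim about performance at moderate $n$. Third, Theorem 2 is weak when regions of intermediate size appear, as they can along long boundaries in lattices. The p-value remains valid there, but the best attainable length is open.

## References

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.

Bollobás, B. (1988). The isoperimetric number of random regular graphs. *European J. Combin.* 9.

Carrington, R. and Fearnhead, P. (2023). Improving power by conditioning on less in post-selection inference for changepoints. arXiv:2301.05636.

Chen, Y., Jewell, S. and Witten, D. (2021). More powerful selective inference for the graph fused lasso. arXiv:2109.10451.

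Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Hütter, J.-C. and Rigollet, P. (2016). Optimal rates for total variation denoising. *COLT*.

Hyun, S., G'Sell, M. and Tibshirani, R. J. (2018). Exact post-selection inference for the generalized lasso path. *Electron. J. Stat.* 12.

Kivaranovic, D. and Leeb, H. (2021). On the length of post-model-selection confidence intervals conditional on polyhedral constraints. *J. Amer. Statist. Assoc.* 116.

Kivaranovic, D. and Leeb, H. (2024). A (tight) upper bound for the length of confidence intervals with conditional coverage. *Electron. J. Stat.* 18.

Le Duy, V. N. and Takeuchi, I. (2021). More powerful conditional selective inference for generalized lasso by parametric programming. arXiv:2105.04920.

Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. AMS.

Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44.

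Neufeld, A., Perry, R. and Witten, D. (2026). Inference conditional on selection: a review. arXiv:2604.09779.

Ota, H. (2026). Poisson geometry of selective inference in proportional dimensions. arXiv:2612.41785.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Ann. Statist.* 46.

Tibshirani, R. J. (2015). Degrees of freedom and model search. *Statist. Sinica* 25.

Tibshirani, R. J. and Taylor, J. (2011). The solution path of the generalized lasso. *Ann. Statist.* 39.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

## A Appendix

### A.1 Proof of Proposition 1

By (1), a vector $x\in\mathcal L^\circ$ is the fit at $y$ exactly when $y-x-\lambda D^\top s(x)\in\mathcal K$. The fit is unique, so the map is a bijection. It preserves measure because it is a translation of $x+r$ on each of the finitely many sets where $s(x)$ is constant.

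Write $\beta-\lambda D^\top s=a+\tilde a$ with $a\in\mathcal L$ and $\tilde a\in\mathcal L^\perp$. Then $\epsilon=(x-a)+(r-\tilde a)$ is an orthogonal decomposition, which gives the remaining claims. ∎

### A.2 Proof of Proposition 2

Write (2) as $U=A+QU$. The matrix $Q$ is nonnegative. Its column sums are at most $1/2$, since $|\partial C_k|\le dm_k$. Hence $U=\sum_{j\ge0}Q^jA$, which proves the deterministic claims.

*Noise within regions.* Fix $i$ with $v_i\ne0$. Condition on $\mathcal P$, $x$ and the part of $r$ orthogonal to $v_i$. Then $X=v_i^\top\epsilon/\|v_i\|$ is standard normal restricted to an interval $[X_-,X_+]$, and $w_i\|v_i\|\le\min(1,X-X_-)$.

The event $w_iv_i^\top\epsilon\ge\ell$ therefore implies $X\ge X_*$, where $X_*>\max(X_-,0)$ solves $X_*w_*=\ell$ with $w_*=\min(1,X_*-X_-)$. Shifting $[X_*,X_+]$ to the left by $w_*$ keeps it inside the interval and multiplies the density by at least $e^{\ell-1/2}$. So the event has probability at most $e^{1/2-\ell}$.

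The lower tail is symmetric. Except with probability $4ne^{-\ell}$, we have
$$|v_i^\top\epsilon|\le\ell/w_i\quad\text{for all }i.\tag{4}$$

*Region means.* Let $f_k=\epsilon(C_k)/\sqrt{m_k}$. For an integer $z$, replace $x_k$ by $x_k-z/\sqrt{m_k}$, keeping $r$ and the other values. This preserves measure on $\mathcal L\times\mathcal K$. By Proposition 1, the ratio of the Gaussian density at the new data vector to that at the old one has conditional mean one given $\mathcal P$. This step would fail if we conditioned on the signs.

The data change by $-z1_{C_k}/\sqrt{m_k}+\zeta$. Here $\zeta=\lambda D^\top(s'-s)$, and the new signs $s'$ differ from $s$ only on $\partial C_k$. The log density ratio is at least
$$zf_k-z^2-\|\zeta\|^2-\epsilon^\top\zeta.$$
Apply Markov's inequality at level $e^{\ell+z^2}$, and use $\sum_ze^{-z^2}<2$. Except with probability $2ne^{-\ell}$,
$$zf_k-2z^2\le\ell+\|\zeta\|^2+\epsilon^\top\zeta\quad\text{for all }k,z.$$

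Take $z$ nearest to $f_k/4$, so that the left side is at least $f_k^2/8-1/2$. On the right side, $\|D\|_{\rm op}^2\le2d$ gives $\|\zeta\|^2\le8d\lambda^2|\partial C_k|$. Also,
$$\epsilon^\top\zeta\le2\lambda\sum_{ij\in\partial C_k}(|\epsilon_i|+|\epsilon_j|).$$
For $j\in C_l$, (4) yields
$$2\lambda|\epsilon_j|\le\frac{2\lambda\ell}{w_j}+\frac{2\lambda|f_l|}{\sqrt{m_l}}\le\frac{2\lambda\ell}{w_j}+32d\lambda^2+\frac{f_l^2}{32dm_l}.$$
Multiplying by eight gives $f^2\le A+Qf^2$ coordinatewise. Iterating gives $f^2\le U$. ∎

### A.3 Proof of Proposition 3

We first treat a single gap.

**Lemma 1.** *Let $0<4h<H$. Let $f$ be positive and continuous on $(-\infty,H)$, with $f=f(0)e^{\psi}$ on $[-4h,4h]$. Suppose that $\psi$ is analytic with $|\psi(z)|\le|z|/(4h)$ on the complex disc $|z|\le4h$. Let $g$ have density proportional to $f$ on $(0,H)$, and put $\xi=\kappa(g/h)/h$ and $v=\max(g,h)^{-2}$. Then, for $|\delta|<H$,*
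$$\mathbb E\big[e^{-\delta\xi-\ell^4\delta^2v}\,1\{\delta^2v\le1/16\}\big]\le e^{1/(4n)}\,\frac{\int_\delta^Hf}{\int_0^Hf}.$$

*Proof.* Rescale so that $h=1$. If $|\delta|>1/4$, the indicator forces $g\ge4|\delta|$ and $\xi=0$, and the claim follows.

Let $|\delta|\le1/4$. On $\{g>1\}$ the integrand is at most one, so it suffices to show that
$$\int_0^1e^{-\delta\kappa-\ell^4\delta^2}f\le e^{1/(4n)}\int_\delta^1f.$$
Normalize so that $\int_0^1f=1$. Then $f(0)\le e^{1/4}$. By Cauchy's estimates, $f$ is within $5\cdot4^{-\ell}$ of its Taylor polynomial of degree $\ell-1$ on $[0,1]$. Therefore
$$\Big|\int_0^1\kappa f-f(0)\Big|\le5\ell^24^{-\ell}\le n^{-1/2}.$$
Hoeffding's lemma and $|\delta|n^{-1/2}\le\delta^2+1/(4n)$ give
$$\log\int_0^1e^{-\delta\kappa}f\le-\delta f(0)+\frac1{4n}+\Big(1+\frac{\ell^4}2\Big)\delta^2.$$

The number $z=\int_0^\delta f$ satisfies $|z-\delta f(0)|\le\delta^2/5$ and $|z|\le3|\delta|/2$. Hence
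$$\log\int_\delta^1f=\log(1-z)\ge-z-z^2\ge-\delta f(0)-3\delta^2.$$
The claim follows because $4+\ell^4/2\le\ell^4$. ∎

We now prove the proposition. We may assume $|\delta|<H$, since otherwise the event is empty. Condition on $\mathcal P,s,r,x_1,x_2$, and restrict to configurations for which $H$ is admissible.

*Coordinates.* For $k$ in a cluster $S$, write $x_k=x_k(g_S)$, where
$$x_k(g)=x_1+\tau_S\{H-(H-g)\omega_k\},\qquad\omega_k\in(0,1],\qquad\max_{k\in S}\omega_k=1.$$
Let $\Omega$ record the clusters, their sides $\tau_S$, the numbers $\omega_k$, and the values of all regions outside $\mathcal R$. Lebesgue measure on the $|S|$ values in $S$ is $(H-g)^{|S|-1}dg$ times a measure in $\omega$. Define
$$f_S(g)=(H-g)^{|S|-1}\prod_{k\in S}e^{-m_k\{x_k(g)-a_k\}^2/2}.$$

Hold $\Omega$ and the window $(x_1-H,x_1+H)$ fixed. Give $C_1$ the value $x_1+\delta$, and let each $g_S$ range over $(\tau_S\delta,H)$. Every such configuration has signs $s$, for three reasons.

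- The order within a cluster depends only on $\omega$.
- Each cluster stays on its own side of $C_1$, and adjacent clusters lie on opposite sides.
- All moved values stay in the window, whereas every other region adjacent to a moved region lies outside it.

The configuration also determines $\Omega$ and the $g_S$. Indeed, the window identifies $\mathcal R$, and comparison with $x_1+\delta$ identifies the sides.

Taking $\delta=0$ shows that, given $\Omega$, the gaps are independent with densities proportional to $f_S$ on $(0,H)$. For general $\delta$, integrating over these configurations gives
$$\frac{Z(x_1+\delta,x_2)}{Z(x_1,x_2)}\ge\mathbb E\Big[1\{H\text{ admissible}\}\prod_S\frac{\int_{\tau_S\delta}^Hf_S}{\int_0^Hf_S}\Big].\tag{5}$$

*Smoothness.* Put $\eta_S=\sum_{k\in S}\omega_km_k\{x_k(0)-a_k\}$. Then
$$\log\frac{f_S(g)}{f_S(0)}=(|S|-1)\log\Big(1-\frac gH\Big)-\tau_S\eta_Sg-\frac{g^2}2\sum_{k\in S}m_k\omega_k^2.$$
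Since $|\eta_S|\le\sum_{k\in S}|\epsilon(C_k)|+m_S$, inequality (3) implies
$$|\eta_S|\le\sqrt{m_SU_S}+m_S\quad\text{for all }S.\tag{6}$$
Under our conditioning, the event (6) is determined by $\Omega$. On it, for complex $|g|\le4h_S\le H/4$, the logarithm above has modulus at most
$$|g|\Big\{\Big(\frac43+1+\frac18\Big)\frac{m_S}H+\sqrt{m_SU_S}\Big\}\le\frac{|g|}{4h_S}.$$

Apply Lemma 1, with $\tau_S\delta$ in place of $\delta$, to each of the at most $n$ clusters. Together with (5), this gives
$$\mathbb E\big[e^{-\delta F}\,1\{(3)\text{ holds},\ H\text{ admissible},\ \ell^4\delta^2W\le1\}\big]\le e^{5/4}\,\frac{Z(x_1+\delta,x_2)}{Z(x_1,x_2)}.$$
Markov's inequality completes the proof. ∎

### A.4 Proof of Theorem 1

**(a)** Apply Proposition 3 to both regions, all $H\in\mathcal D$ and all $\delta\in\pm\mathcal D$. Together with Proposition 2, the total failure probability given $\mathcal P$ is at most
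$$(6n+4e^{5/4}n^2)e^{-\ell}\le1/n.$$
Suppose that no failure occurs and that $\rho<\infty$.

Marginals of log-concave functions are log-concave (Prékopa, 1973). Hence
$$\Gamma(q)=\log Z(x_1+q_1,x_2+q_2)-\log Z(x_1,x_2)+F_1q_1+F_2q_2$$
is concave. It vanishes at the origin and is at least $-\ell$ at $(\pm\delta_1,0)$ and $(0,\pm\delta_2)$.

Put $\|q\|_*=|q_1|/\delta_1+|q_2|/\delta_2$. For $\|q\|_*\le1$, concavity gives $\Gamma(q)\ge-\ell\|q\|_*$, and then $\Gamma(q)\le-\Gamma(-q)\le\ell\|q\|_*$. The bound $\Gamma(q)\le\ell\|q\|_*$ extends to all $q$ by concavity along rays.

Along the line $q(z)=z(1/m_1,-1/m_2)/\|\nu\|$, these bounds read
$$\Gamma(q(z))\le\rho|z|\ \text{ for all }z,\qquad\Gamma(q(z))\ge-\rho|z|\ \text{ for }|z|\le\ell/\rho.$$

Consider the law of $(x_1,x_2)$ given $\mathcal P$, $s$ and $m_1x_1+m_2x_2$. Parametrized by the displacement $q(z)$ from the observed point, it has density proportional to
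$$\exp\{-z^2/2-zT+\Gamma(q(z))\},\qquad T=(\hat\theta-\theta)/\|\nu\|.$$
Its mass $R$ on $\{z>0\}$ is uniformly distributed, by the probability integral transform.

Use the upper bound on $\Gamma$ for $z>0$ and the lower bound for $-\ell/\rho<z<0$, and then do the reverse. This gives
$$R\le\Psi(T-\rho),\qquad1-R\le\Psi(-T-\rho).\tag{7}$$
Thus $p(\theta)\le\alpha$ implies either a failure or $2\min(R,1-R)\le\alpha-1/n$. This proves (a) for $\alpha\ge1/n$. For smaller $\alpha$, the test never rejects.

**(b)** The half-length is $\|\nu\|(\rho+c)$, where $\Psi(c)=\alpha'=(\alpha-1/n)/2\in[\alpha/4,\alpha/2]$. Put $K=\ell/\rho$, and recall that $\varphi(z)/\bar\Phi(z)\ge\max(z,1/2)$ for $z\ge0$.

If $K$ exceeds a constant $K_0(\alpha)$, then
$$\bar\Phi(z_{\alpha'}+1/K)\le\alpha'e^{-1/(2K)}\quad\text{and}\quad\bar\Phi(z_{\alpha'}+1/K-K)\ge e^{-1/(2K)}.$$
Hence $c\le z_{\alpha'}+1/K$. Otherwise $c\le K_0+\log(1/\alpha')/K\le C_\alpha/K$. The claim follows from $1/K\le\rho$ and $z_{\alpha'}\le z_{\alpha/2}+C_\alpha/n$.

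**(c)** As $\rho\to0$, the monotone function $\Psi$ converges uniformly to $\bar\Phi$. By (7), $R-\bar\Phi(T)\to0$ in probability. ∎

### A.5 Proof of Theorem 2

We may assume that $n$ is large.

*The slacks $w_i$.* The fit is a proximal map, so
$$\|\hat\beta(y)-\hat\beta(y')\|^2\le(y-y')^\top\{\hat\beta(y)-\hat\beta(y')\}.$$
Fix $i\ne j$. Along the line $Y+z(1_i-1_j)$, this inequality shows that $\hat\beta_i-\hat\beta_j$ is nondecreasing in $z$. It also shows that the whole fit is constant on the interval where this difference vanishes.

If $z=0$ belongs to that interval, let $\sigma_{ij}$ be its distance to the nearer endpoint, capped at one. Otherwise put $\sigma_{ij}=1$. The Gaussian coordinate along the line has density at most one, so $\mathbb P(\sigma_{ij}\le w)\le2w$ for $w<1$.

Hence all $\sigma_{ij}\ge n^{-3}$ except with probability $1/n$, and $\mathbb E[\sigma_{ij}^{-1};\sigma_{ij}\ge n^{-3}]\lesssim\ell$. By Markov's inequality, except with probability $\lesssim1/\ell$,
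$$\sum_{ij\in E}\sigma_{ij}^{-1}\lesssim dn\ell^2,\qquad\sum_{i\ne j}\sigma_{ij}^{-1}\lesssim n^2\ell^2.$$

Let $\|\cdot\|_r$ be the norm on $\mathcal L^\perp$ with unit ball $\{v:r\pm v\in\mathcal K\}$. Then $w_i^{-1}=\max(1,\|v_i\|_r)$. For $i,j$ in the same region, constancy of the fit gives $\|1_i-1_j\|_r\le\sigma_{ij}^{-1}$. Moreover,
$$v_i=m_k^{-1}\sum_{j\in C_k}(1_i-1_j).$$
In a large region, apply the triangle inequality to this formula. In a small region, first write $1_i-1_j$ as a sum along a path. Under $M$-separation we obtain
$$\sum_iw_i^{-1}\le n+\frac Mn\sum_{i\ne j}\sigma_{ij}^{-1}+M\sum_{ij\in E}\sigma_{ij}^{-1}\lesssim dMn\ell^2.$$
Proposition 2 now gives
$$\sum_kU_k\lesssim(1+\lambda)^2d^2Mn\ell^3.\tag{8}$$

*The gaps.* Let $H$ be the largest element of $\mathcal D$ not exceeding $1/M$. Separation makes $H$ admissible and gives $m_S\le M$. Since $\mathcal R$ contains at most $N$ regions, $\sum_Sm_S\le\min(n,MN)$. By Cauchy–Schwarz and (8),
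$$\sum_Sh_S^{-1}\lesssim(1+\lambda)dM^{3/2}\ell^{3/2}\sqrt{nN}.$$

Except with probability $1/n$, we have $\max_i|\epsilon_i|\le\sqrt{2\ell}$. This implies (6) with $2\ell m_S$ in place of $U_S$. Under the conditioning of Appendix A.3, that version of (6) is again determined by $\Omega$. Let $h_S^*$ be the corresponding bandwidth, so that $1/h_S^*\lesssim M^2\sqrt\ell$.

On this event, $f_S$ varies by a factor of at most $e^{1/2}$ on $[0,h_S^*]$. Hence $\mathbb P(g_S\le z\mid\Omega)\le2z/h_S^*$ for all $z>0$, and
$$\mathbb E[\max(g_S,h_S)^{-2}\mid\Omega]\le\int_{h_S}^\infty\frac2{z^3}\cdot\frac{2z}{h_S^*}\,dz=\frac4{h_Sh_S^*}.$$
Markov's inequality shows that, except with further probability $1/\ell$,
$$W\lesssim(1+\lambda)dM^{7/2}\ell^3\sqrt{n(N+1)}.$$

This bound is polynomial in $n$, so the grid $\mathcal D$ is fine enough to give $1/\delta_1\le2\ell^2\sqrt W$. The same argument applies to $C_2$. Finally, $1/(m_c\|\nu\|)\le m_c^{-1/2}\le\sqrt{M/n}$. Substituting into the definition of $\rho$ proves the theorem. ∎

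### A.6 Proof of Proposition 4

Let $A=\{\hat\beta>x_1\}$. If $A$ is nonempty, put $g=\min_A\hat\beta-x_1$. Condition on $\mathcal P$, the ranking of all the $x_k$, and the part of $Y$ orthogonal to $1_A$.

Then $X=\epsilon(A)/\sqrt{|A|}$ is standard normal conditioned to exceed the fixed number $X_-=X-g\sqrt{|A|}$. So $\log\{\bar\Phi(X_-)/\bar\Phi(X)\}$ is standard exponential. It is at most $g\sqrt{|A|}(1+|X|)$. Except with probability $1/\ell$, we therefore have
$$1/g\le\ell(\sqrt n+|\epsilon(A)|).$$

Let $A^*=\{\beta>x_1\}$. The product $(1_A-1_{A^*})(\beta-\hat\beta)$ is nonpositive at every vertex. Thus (1) gives
$$\lambda(|\partial A|-B)\le\epsilon(A)-\epsilon(A^*)\le\Lambda(|\partial A|+B)+|\epsilon(V)|.$$
If $\lambda\ge2\Lambda$, it follows that $|\partial A|\le3B+2|\epsilon(V)|/\lambda$. Hence $|\epsilon(A)|\le3\Lambda B+2|\epsilon(V)|$.

Except with probability $\lesssim1/n$, we have $|\epsilon(V)|\le\sqrt{2n\ell}$ and $\max_i|\epsilon_i|\le\sqrt{2\ell}$. Then $1/g\lesssim\ell^{3/2}(\sqrt n+\Lambda B)$, which is at most polynomial in $n$. The gap below $x_1$ satisfies the same bound.

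Take the largest $H\in\mathcal D$ that exceeds neither gap. Then $\mathcal R$ is empty, $W=H^{-2}$, and $1/\delta_1\le2\ell^2/H$ for large $n$. Repeating the argument for $C_2$ gives the result. ∎

### A.7 Proof of Theorem 3

Here $d\le d_0+1$. Statements about the fit hold with probability tending to one, for $\lambda_0$ large enough.

**Structure of the fit.** Let $t_a$ be a median of $\hat\beta$ on $V_a$. Sum (1) over $A=\{i\in V_a:\hat\beta_i\ge t_a\}$, and apply expansion to $V_a\setminus A$. This gives
$$|A|(t_a-\mu_a)\le|\epsilon(V_a)|+\sum_{i\in V_a}(|\epsilon_i|-5\lambda)_++\lambda b.$$
Since $|A|\ge|V_a|/2$, the law of large numbers and the symmetric argument give $|t_a-\mu_a|\le1/10$.

Call a set $A$ *heavy* if $\sum_{i\in A}|\epsilon_i|\ge\lambda|A|$. Let $A$ be a connected component of $\{i\in V_a:\hat\beta_i>t_a\}$, or of this set with one vertex $j$ deleted. Each vertex of $A$ has at most one edge leaving $V_a$ and at most one edge to $j$. So (1) gives
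$$\sum_{i\in A}(Y_i-\hat\beta_i)\ge(5-1-2)\lambda|A|,$$
and $A$ is heavy. The same holds below $t_a$.

Consequently the set $\mathcal E=\bigcup_a\{i\in V_a:\hat\beta_i\ne t_a\}$ is heavy, and so is each of its connected components. By Cauchy–Schwarz, $|\mathcal E|\le\|\epsilon\|^2/\lambda^2\le2n/\lambda^2$.

We next use a Peierls bound. A fixed set of size $k$ is heavy with probability at most $(2e^{-\lambda^2/2})^k$. At most $(ed)^k$ connected sets of size $k$ contain a given vertex. With $\chi=2ed\,e^{-\lambda^2/2}$, that vertex lies in a connected heavy set of size at least $k$ with probability at most $2\chi^k$.

Choose $M_0=\lceil c_1\log n\rceil$, with $c_1>0$ so small that $M_0+1<c_0\log n$ and $d^{2M_0+1}\le n^{1/4}$ for large $n$. For large $\lambda_0$, all connected heavy sets have at most $M_0$ vertices. Moreover,
$$N\le b+d|\mathcal E|=O_P(n^{1-c_0}+ne^{-\lambda^2/2}).$$

By Proposition 1, distinct regions almost surely have distinct values. So $V_a\setminus\mathcal E$ lies in a single region $C_a$, whose value is $x_a=t_a$.

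A path that starts in $V_a\setminus\mathcal E$ and satisfies $|\hat\beta_i-t_a|<1/2$ throughout must stay in $V_a\cup\mathcal E$. Otherwise it would reach a community whose mean is within one of $\mu_a$ and whose distance from $V_a$ is at most $M_0+1$. Hence the $C_a$ are distinct. All other regions lie in $\mathcal E$, and the fit is $M$-separated with $M=\lceil\log n\rceil$.

**Proof of (a).** Theorem 2 gives
$$\rho=O_P\{(\log n)^8(n^{-c_0/4}+e^{-\lambda^2/8})\}.$$
Both claims follow, using Theorem 1(b) and $\|\nu\|=O_P(n^{-1/2})$.

**Satellites.** For (b), call $j\in V_1\setminus C_1$ an *upper satellite* if it has degree $d_0$, all its neighbours lie in $C_1$, and $\hat\beta_j>x_1$. By the structure above, a vertex $j\in V_1$ of degree $d_0$ is an upper satellite whenever both of the following hold:

- $\epsilon_j>\lambda d_0+1$;
- no neighbour of $j$ lies in a connected heavy set of size at most $M_0$ that avoids $j$.

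These two events are independent, and their intersection has probability at least $\pi_n(1-2\chi d_0)\ge\pi_n/2$. It depends only on the noise within distance $M_0$ of $j$. The number of vertices for which it occurs therefore has variance at most $n^{1/4}$ times its mean. Since $n\pi_n\ge n^{1/2-o(1)}$, the number $I$ of upper satellites is at least a constant multiple of $n\pi_n$.

Given $\mathcal P$, $s$ and $x_1$, their gaps $g_j=\hat\beta_j-x_1$ are i.i.d. Their density is proportional to $\varphi(g+\zeta)$ on $(0,\infty)$, where $\zeta=x_1+\lambda d_0-\mu_1$. With probability tending to one, $\zeta\ge2$.

For $\zeta\ge0$, the gaps are stochastically smaller than an exponential variable of rate $1/2$. The smallest gap is thus $O_P\{1/(n\pi_n)\}$. The same holds for lower satellites and for $C_2$. Let $g_*$ be the largest of these four smallest gaps.

**Proof of (b) for residual-conditional sets.** Suppose that $C_1$ and $C_2$ are also regions for the data $Y+z\nu/\|\nu\|$. Use primes for that fit. We claim that
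$$|z|>4\sqrt n\qquad\text{or}\qquad|z|\le m_1\|\nu\|g_*.\tag{9}$$

A satellite $j$ of $C_c$ stays outside $C_c$ only if $|Y_j-x_c'|>\lambda d_0$. Using the nearest satellite on each side, we find that either $|x_c'-x_c|\le g_*$ or $|x_c'-x_c|\ge2\lambda d_0$.

Summing (1) over $C_c$ shows that $x_c'-x_c$ differs from the shift $\pm z/(m_c\|\nu\|)$ by at most $2\lambda N/m_c\le\lambda$. The second alternative therefore gives $|z|\ge\lambda\sqrt{m_c}>4\sqrt n$.

Suppose instead that the first alternative holds for both regions. The set $\{\hat\beta'-\hat\beta>g_*\}$ avoids $C_1\cup C_2$, and $u'\ge u$ on every edge leaving it. By (1), the sum of $\hat\beta'-\hat\beta$ over this set is nonpositive, so the set is empty. By symmetry, $|\hat\beta'-\hat\beta|\le g_*$ everywhere.

Now suppose that a neighbour of $C_1$ passes from above $C_1$ to below it. Let $A$ be its connected component in $\{\hat\beta>x_1,\ \hat\beta'<x_1'\}$. On $A$ we have $0<\hat\beta-x_1<2g_*<1/M$. By separation, $|A|\le M$ and $A$ avoids $C_2$.

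Every edge leaving $A$ has $u=1$ or $u'=-1$, and an edge to $C_1$ has both. Thus (1) gives
$$Mg_*\ge\sum_{i\in A}(\hat\beta_i'-\hat\beta_i)\ge2\lambda,$$
a contradiction. The opposite passage is excluded in the same way. No sign on $\partial C_1$ changes, so $x_1'-x_1=z/(m_1\|\nu\|)$. This proves (9).

Condition on the selected pair and the residual. Replacing $\beta$ by $\beta+\Delta\nu/\|\nu\|^2$ changes the target to $\theta+\Delta$. It tilts the conditional law of $X=\nu^\top(Y-\beta)/\|\nu\|$ by $e^{\vartheta X}$, where $\vartheta=\Delta/\|\nu\|=o(\sqrt n)$.

Since $|X|\le\|\epsilon\|$, there is a constant $c>0$ such that
$$\mathbb E[e^{|\vartheta X|};\,|X|>2\sqrt n]\le e^{-cn}.$$
On $\{|X|\le2\sqrt n\}$ the tilt is at least $e^{-o(n)}$. By Markov's inequality, both conditional laws put mass $1-o_P(1)$ on that set.

By (9), the tilt varies over their support in that set by a factor of at most $\exp(2|\Delta|m_1g_*)=1+o_P(1)$. Their total variation distance therefore tends to zero in probability. Coverage of $\theta+\Delta$ under the second law gives the claim.

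**Proof of (b) for sign-conditional sets.** Condition on $\mathcal P$ and $s$. Assume $\Delta\ge0$; otherwise use lower satellites. Put $\vartheta=m_1\Delta=o(I)$.

For each upper satellite $j$, the signal $\beta+\vartheta(1_{C_1}/m_1-1_j)$ has target $\theta+\Delta$. Its conditional likelihood ratio with respect to $\beta$ is proportional to $e^{-\vartheta g_j}$. By exchangeability, the uniform mixture of these laws has likelihood ratio $\Sigma/\mathbb E\Sigma$, where $\Sigma=\sum_je^{-\vartheta g_j}$. It suffices to show that this ratio tends to one in $L^1$.

By Prékopa's theorem, the density of $x_1$ is a log-concave multiple of a Gaussian density with variance $1/m_1$. Such a law is sub-Gaussian about its mean with variance proxy $1/m_1$ (Ledoux, 2001). In particular, the conditional mean $\bar\zeta$ of $\zeta$ is at least one, except for outcomes $(\mathcal P,s)$ of vanishing total probability.

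Let $\psi(\zeta)=\mathbb E[e^{-\vartheta g_j}\mid\zeta]$. Differentiation gives
$$0\le(\log\psi)'(\zeta)\le\mathbb E[g_j\mid\zeta]\le1+\max(-\zeta,0).$$
Hence $|\log\{\psi(\zeta)/\psi(\bar\zeta)\}|\le|\zeta-\bar\zeta|+|\zeta-\bar\zeta|^2$. It follows that $\psi(\zeta)/\psi(\bar\zeta)\to1$ in $L^1$.

Given $\zeta\ge0$, the variable $\Sigma/\{I\psi(\zeta)\}$ has mean one and variance at most
$$\frac1{I\psi(\zeta)}\le\frac{1+2\vartheta}I\to0.$$
Therefore $\Sigma/\mathbb E\Sigma\to1$ in probability, and in $L^1$ by Scheffé's lemma. The confidence set covers $\theta+\Delta$ with probability at least $1-\alpha$ under the mixture, and so with probability at least $1-\alpha-o(1)$ under $\beta$. ∎
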